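\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\SC}{\textnormal{\textsc{StreamingCycles}}}
\newcommand{\GC}{\textnormal{\textsc{GapCycles}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bool}{\{0,1\}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Dc}{\mathcal{D}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}

\title{Tight Factorial Lower Bounds for Truly Random Order Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chiplunkar, Kallaugher, Kapralov and Price proved that the \SC{} problem, with $n$ vertices and cycles of length $\ell$, needs $\min\{\ell^{\Omega(\ell)},n^{0.99}\}$ bits. They deduced factorial lower bounds for search problems on streams whose edges arrive in correlated pairs. We determine the complexity of \SC{} up to a constant factor: it is $\Theta((\ell-1)!/2^\ell)$ once $n\ge(C\ell)^\ell$.

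Our main result is a factorial lower bound for a decision problem in uniformly random order, for every $n$ and for $p\le\ell/100$ passes. Telling $\ell$-cycles from $2\ell$-cycles, in the presence of a few extra paths, takes space $\theta^\ell e^{-\Theta(p(\theta-1))}$ up to $\poly(\ell,\log n)$ factors, where $\theta=\min\{n^{1/\ell},\ell/p\}$. Consequently, for large $n$ and small $\eps p$, estimating the number of connected components to within $\eps n$ takes space $(1/(\eps p))^{\Theta(1/\eps)}$, up to $\polylog n$ factors. The best previous lower bound in uniformly random order was $2^{\Omega(1/\eps)}$, for one pass and $\eps\approx1/\log n$.
\end{abstract}

\tableofcontents

\section{Introduction}

Random arrival order lets a streaming algorithm imitate local search. An algorithm that watches a vertex, and keeps each edge extending what it has already kept, recovers a component of size $k$ with probability $k^{-O(k)}$. Peng and Sohler~\cite{PS18} used this idea to estimate the number of connected components to within $\eps n$, in space that depends only mildly on $n$. They conjectured that an exponential dependence on $1/\eps$ is unavoidable. The best algorithm, due to Chiplunkar, Kallaugher, Kapralov and Price~\cite{CKKP22}, uses $(1/\eps)^{O(1/\eps)}\polylog n$ bits. Two lower bounds are known, both for one pass.
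\begin{itemize}
\item The bound of~\cite{CKKP22} is factorial. It concerns finding a component rather than counting components, and it needs the edges to arrive in adversarially chosen pairs.
\item Assadi and Sundaresan~\cite{AS23} proved the conjecture for counting in uniformly random order. Their bound is $2^{\Omega(1/\eps)}$, and they prove it for $\eps\approx1/\log n$.
\end{itemize}
This leaves the following question.
\begin{quote}
Is factorial space needed when the order is uniformly random, and how much do further passes help?
\end{quote}
We answer both parts. We begin with the game behind the bound of~\cite{CKKP22}.

\paragraph{The \SC{} problem.}
The input to $\SC(n,\ell)$ consists of $n/\ell$ disjoint $\ell$-cycles with randomly permuted vertex names. Each edge carries an independent uniform bit. The edges are posted on a public board in uniformly random order. Player $t$ sees the first $t$ edges, the bit of edge $t$, and a message from player $t-1$. The last player must name a cycle and give the parity of its bits. The main theorem of~\cite{CKKP22} is that some message must have $\min\{\ell^{\Omega(\ell)},n^{0.99}\}$ bits. We find the exact order of growth.

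\begin{theorem}[Informal version of Theorems~\ref{thm:sc} and~\ref{thm:alg}]
For $n\ge(C\ell)^\ell$, the message length needed for $\SC(n,\ell)$ is $\Theta((\ell-1)!/2^\ell)$. For every $n$, it obeys the formula of Theorem~\ref{thm:main-inf} with $p=1$.
\end{theorem}

\paragraph{Gap cycles in uniformly random order.}
Our main result concerns a variant of the gap cycle counting problem of Verbin and Yu~\cite{VY11}. As in~\cite{AN21,AS23}, the graph may also contain paths.

\begin{definition}
Let $R=\lfloor n/(16\ell)\rfloor\ge1$. The input to $\GC(n,\ell)$ is an $n$-vertex disjoint union of cycles and paths. The paths, which may be single vertices, have at most $R/10$ edges in total. The task is to decide whether the cycles are $2R$ cycles of length $\ell$ (the \emph{short} case) or $R$ cycles of length $2\ell$ (the \emph{long} case).
\end{definition}

\begin{theorem}[Main result; informal version of Theorems~\ref{thm:gc} and~\ref{thm:alg}]\label{thm:main-inf}
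Let $\ell\ge100p$ and $\theta=\min\{n^{1/\ell},\ell/p\}$. Up to $\poly(\ell,\log n)$ factors, the space complexity of $\GC(n,\ell)$ with $p$ passes over a uniformly random order is
\[
\theta^\ell\,e^{-\Theta(p(\theta-1))}.
\]
\end{theorem}

The formula has three regimes.
\begin{center}
\begin{tabular}{l|l}
range & space\\ \hline
$n\ge(\ell/p)^\ell$ & $(\ell/p)^\ell\,2^{-\Theta(\ell)}$\\
$2^\ell\le n\le(\ell/p)^\ell$ & $n\exp(-\Theta(p\,n^{1/\ell}))$\\
$n\le2^\ell$ & $n^{1-\Theta(p/\ell)}$
\end{tabular}
\end{center}
The lower bound loses no factor of $\log n$, so it holds for arbitrarily large $n$. The last row is the tradeoff that Assadi and N~\cite{AN21} proved for adversarial order.

\paragraph{Applications to graph parameters.}
The short and long cases differ by $\Omega(n/\ell)$ components, which gives the following.

\begin{theorem}[Informal version of Theorems~\ref{thm:apps} and~\ref{thm:count}]
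Let $\eps p$ be smaller than a suitable constant. Estimating the number of connected components to within $\eps n$, with $p$ passes over a uniformly random order, requires
\[
\min\bigl\{(1/(\eps p))^{\Omega(1/\eps)},\ n^{0.99}/\poly(p)\bigr\}
\]
bits. Conversely, $(1/(\eps p))^{O(1/\eps)}\polylog n$ bits suffice.
\end{theorem}

So the one-pass algorithm of~\cite{CKKP22} is optimal up to the constant in the exponent. For large $n$, even $\eps^{-0.99}$ passes change only that constant. We obtain the same lower bound for matching size, independent set size and minimum spanning tree weight, and a factorial bound for generating random walks.

\paragraph{Scope.}
All passes see the same order. Our proof needs the extra paths in \GC{}, and we do not settle the version without them. Since our instances contain isolated vertices, they also say nothing about the weak search problem of~\cite{CKKP22}, in which any one component may be reported.

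\subsection{Related work}

The bound of~\cite{AS23} comes from a two-player game with randomly partitioned edges, in the framework of~\cite{CCM08}. It gives $\Omega(n)$ space for cycles of length at least $C\log n$. Voronova~\cite{Vor26} recently extended it to quantum memory. At that cycle length our bound is $n/\polylog n$, which is slightly weaker. However, ours is already $n^{1-o(1)}$ at length $\log n/\log\log n$, where the two-player game is trivial.

Several of our ingredients have precedents. Encoding a parity as two short cycles or one long cycle, and changing one such gadget at a time, appears in~\cite{VY11,AKSY20,AN21,AS23}. Viewing a cycle as an XOR of pointer chasing instances is the strategy of~\cite{AN21}, and our analysis of one instance is a form of round elimination~\cite{NW93}. Our product lemma follows the familiar induction for problems with a separate budget for each instance~\cite{NRS99,Sha03}. Our bound on the advantage that is linear in the space is analogous to the small-advantage bound for disjointness~\cite{BM13}. Its proof averages information over stream positions, as in work on the needle problem and other planted structures~\cite{LZ23,BGL24,GHPS26}. The view of arrival orders in terms of seeds is from~\cite{CKKP22}.

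\section{Warm-up: why the board has to go}

The reduction of~\cite{CKKP22} replaces an edge $uv$ with bit $x$ by the edges $(u,0)(v,x)$ and $(u,1)(v,1\oplus x)$, which arrive together. In a uniformly random order they would arrive separately. One might therefore try to analyze a version of \SC{} in which each edge, with its bit, appears at two independent times.

That game is easy. With probability $2^\ell/\binom{2\ell}{\ell}\ge2^{-\ell}$, every edge of a given cycle appears once before any of them appears twice. If $n/\ell\gg2^\ell$, some cycle behaves this way. The players recognize the first such cycle on the board, and then add up the bits of the second appearances. One bit of memory suffices.

A factorial bound in uniformly random order must therefore charge the algorithm for remembering the graph itself. This is why our main proof uses pointer chasing in place of a public board.

\section{Technical Overview}

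\paragraph{The natural algorithm.}
With $S$ words, an algorithm can sample a fraction $\rho\approx S/n$ of the vertices as seeds, grow a path from each, and join paths that meet. If the arrival order of a cycle calls for $k$ seeds, that cycle is found with probability about $\rho^k$. Orders that call for few seeds are factorially rare. We use a statistic $\kappa$ of the order, its number of \emph{blocks}, in the role of $k$.

\paragraph{One hidden gadget.}
A hybrid argument reduces \GC{} to guessing the parity of one gadget of $2\ell$ edges with advantage about $\ell/n$. The other gadgets can be revealed. The extra paths serve as decoys for the edges of the remaining gadget. We build them from independent sparse matchings, so that parts of the stream can be handed to players with independent decoys.

\paragraph{Two bounds for each order.}
We fix the relative order of the $2\ell$ gadget edges and prove two bounds on the advantage:
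\[
2^{O(\ell)}\rho\qquad\text{and}\qquad\bigl(\poly(\ell)\,\rho^{1/6}\bigr)^{\kappa}.
\]
The second bound handles orders with many blocks. Each block is a pointer chasing instance that cannot be finished in $p$ passes, and the biases of the blocks multiply.

The first bound handles the rare orders with $O(1)$ blocks. It must be linear in $\rho$ in order to cancel the factor $n$ lost in the hybrid argument. Pinsker's inequality would give only $\sqrt\rho$, which fails for large $n$. We instead follow the likelihood ratio of each gadget edge as a martingale. The probability that one of these ratios ever doubles is linear in $\rho$. If none doubles, we expand the product of the ratios, and the first-order terms vanish because no single edge determines the parity.

\paragraph{The sharp constant for \SC.}
In the game with a board, an edge that precedes both of its neighbors looks like any other isolated edge. Each such edge therefore costs the protocol a power of $\rho$. For large $n$ only the orders with one such edge matter, and we count those exactly.

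\section{Lower Bounds}

Throughout, $\theta=\min\{n^{1/\ell},\ell/p\}$, and $C$ is a sufficiently large absolute constant. Algorithms and protocols must succeed with probability $2/3$.

\begin{theorem}[\GC{} lower bound]\label{thm:gc}
Let $p\ge1$, $\ell\ge100p$ and $n\ge16\ell$. A $p$-pass random order algorithm for $\GC(n,\ell)$ needs at least $\ell^{-C}\theta^\ell e^{-Cp(\theta-1)}$ bits of space.
\end{theorem}

\begin{theorem}[\SC{} lower bound]\label{thm:sc}
Let $p=1$ and $\ell\ge100$, with $\ell$ dividing $n$. A protocol for $\SC(n,\ell)$ needs messages of at least $\ell^{-C}\theta^\ell e^{-C(\theta-1)}$ bits. If $n\ge(C\ell)^\ell$, it needs messages of $\Omega((\ell-1)!/2^\ell)$ bits.
\end{theorem}

\begin{theorem}[Applications]\label{thm:apps}
For every $\gamma\in(0,1)$ there is $\eps_0>0$ such that the following hold in uniformly random order when $n\ge1/\eps_0$.
\begin{enumerate}
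\item Let $\eps p\le\eps_0$. Estimating the number of components, the maximum matching size, or the maximum independent set size to within $\eps n$ in $p$ passes needs at least
\[
\min\{(1/(\eps p))^{1/(800\eps)},\ n^{1-\gamma}/p^C\}
\]
bits, even on graphs of maximum degree two. The same bound holds for the minimum spanning tree weight of an $(n+1)$-vertex graph with weights in $\{1,2\}$.
\item Let $k\ge1/\eps_0$. Generating $24\cdot2^k$ independent $k$-step random walks from uniform starting vertices, to within total variation distance $1/10$, needs at least $\min\{k^{k/2},n^{1-\gamma}\}$ bits in one pass.
\end{enumerate}
\end{theorem}

Section~\ref{sec:blocks} defines blocks and reduces the lower bounds to two estimates for each arrival order. Section~\ref{sec:hard} gives the hard distribution for \GC{}, and Sections~\ref{sec:linear} and~\ref{sec:product} prove the two estimates for it. The last three subsections prove the theorems.

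\subsection{Notation}

An algorithm has a state of $S\ge1$ bits. Its next state may be any function of its state, the current edge, the position in the stream, the pass number, and a free random string. Its output is determined by the final state and that string. We write $\rho=S/n$. We generate the random order by giving the edges independent uniform \emph{times} in $(0,1)$.

Logarithms are natural, so an $S$-bit string has entropy at most $S$. We write $\I$ for mutual information and $(x)_+=\max\{x,0\}$. We use the rectangle property of deterministic blackboard protocols: the inputs consistent with a prefix of the transcript form a product set, with one factor for each player.

\subsection{Blocks of an arrival order}\label{sec:blocks}

Consider \emph{steps} $0,1,2,\dots$, each equipped with one or two independent uniform times. Steps $0,\dots,\ell-1$ will correspond to the edges of a cycle, and later steps are dummies. Let $\sigma$ be the relative order of the times of the first $\ell$ steps.

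\begin{definition}[Blocks]
A sequence of steps $(i_1,\dots,i_L)$ is \emph{followable} if one can choose a time $\tau_k$ of each step $i_k$, and passes $r_k\in[p]$, so that $r_1+\tau_1<\dots<r_L+\tau_L$.

Set $a_0=0$. Given $a_k$, let $c_k>a_k$ be least such that $(a_k,a_k+1,\dots,c_k-1)$ is not followable. Then let $a_{k+1}>c_k$ be least such that the descending sequence $(a_{k+1}-1,\dots,c_k)$ is not followable. The sets $\{a_k,\dots,a_{k+1}-1\}$ with $a_{k+1}\le\ell$ are the \emph{blocks}. Their number is $\kappa=\kappa(\sigma)$.
\end{definition}

\begin{lemma}\label{lem:tail}
For every real $x\ge1$ and integer $k\ge0$, we have $\Pr[\kappa\le k]\le x^{-\ell}e^{16p(x-1)(k+1)}$.
\end{lemma}
\begin{proof}
A fixed sequence of $h$ steps is followable with probability at most $(2p)^h/h!$. Indeed, there are at most $2^h$ ways to select the times. If the passes are chosen uniformly at random, the numbers $r_k+\tau_k$ are i.i.d., so they increase with probability $1/h!$.

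The lengths $c_0-a_0,\ a_1-c_0,\ c_1-a_1,\dots$ are independent, as we see by revealing the steps from left to right. Each such length $L$ satisfies $\Pr[L>h]\le(2p)^h/h!$, so
\[
\E x^L=1+(x-1)\sum_{h\ge0}x^h\Pr[L>h]\le xe^{2px}.
\]
For $x\ge2$ this is at most $e^{5p(x-1)}$. For $1\le x\le2$, Jensen's inequality gives $\E x^L\le(\E2^L)^{\log_2x}\le e^{8p(x-1)}$. Finally, $\kappa\le k$ means that the first $2k+2$ lengths sum to more than $\ell$. Apply Markov's inequality.
\end{proof}

\begin{lemma}\label{lem:balance}
For every integer $d\ge1$ there is a constant $C$ with the following property. Let $\ell\ge100p$. Suppose that nonnegative numbers $\Delta_\sigma$ satisfy $\E\Delta_\sigma>4/n$ and
\[
\Delta_\sigma\le\ell^d4^\ell\rho,\qquad\Delta_\sigma\le2\bigl(\ell^d\rho^{1/d}\bigr)^{\kappa(\sigma)}\qquad\text{for all }\sigma.
\]
Then $S\ge\ell^{-C}\theta^\ell e^{-Cp(\theta-1)}$.
\end{lemma}
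\begin{proof}
Suppose not. Put $u=p(\theta-1)$ and $\beta=\ell^d\rho^{1/d}$. Since $\theta^\ell\le n$, we have $\rho<\ell^{-C}e^{-Cu}$. For large $C$ this gives $\beta e^{48u}\le1/2$.

\emph{Case 1: $\theta\ge\ell/(48p)$.} Then $\theta\ge2$ and $u\ge\ell/96$, so $4^\ell\le e^{134u}$. Lemma~\ref{lem:tail} with $x=\theta$ gives
\[
\E\Delta_\sigma\le\ell^d4^\ell\rho\Pr[\kappa\le d-1]+2\sum_{k\ge d}\beta^k\Pr[\kappa\le k]
\le5\ell^{d^2}e^{(134+16d)u}\rho\,\theta^{-\ell}.
\]
As $\rho\theta^{-\ell}<\ell^{-C}e^{-Cu}/n$, this is below $4/n$ for large $C$, a contradiction.

\emph{Case 2: $\theta<\ell/(48p)$.} Then $\theta^\ell=n$. Lemma~\ref{lem:tail} with $x=3\theta-2$ gives
\[
\E\Delta_\sigma\le2\sum_{k\ge0}\beta^kx^{-\ell}e^{48u(k+1)}\le4x^{-\ell}e^{48u}.
\]
Since $\log(1+2t)\ge t$ on $[0,1]$, we have $\ell\log(x/\theta)\ge\ell(\theta-1)/\theta\ge48u$. Hence $\E\Delta_\sigma\le4/n$, again a contradiction.
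\end{proof}

\subsection{The hard distribution}\label{sec:hard}

Theorem~\ref{thm:gc} is trivial unless $n\ge\ell^4$ and $S\le n$, so we assume both. Put
\[
N=2\ell,\qquad m=\lceil R/(20\ell)\rceil,\qquad U=3R+1,\qquad\delta=pS/m.
\]
Using $R\ge n/(32\ell)$, we get
\begin{equation}\label{eq:params}
N(m-1)\le R/10,\qquad m\le U/(30\ell),\qquad\delta\le7\ell^3\rho.
\end{equation}

\paragraph{Cells and items.}
There are $\ell$ \emph{layers}, indexed by $\mathbb Z_\ell$, each with $4R$ \emph{cells}. Cell $q$ of layer $i$ consists of four vertices $(i,q,s,s')$ with $s,s'\in\bool$. Any remaining vertices are isolated.

A \emph{label} is a pair $(q,z)$ of a cell and a bit. An \emph{item} is a pair of labels. There are $N$ \emph{classes} $j=(i,s)\in\mathbb Z_\ell\times\bool$, and the classes $(i,0)$ and $(i,1)$ form \emph{step} $i$. In class $(i,s)$, the item $((q,z),(q',z'))$ stands for the edge
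\[
\bigl\{(i,\,q,\,s\oplus z,\,s),\ (i+1,\,q',\,s,\,s\oplus z')\bigr\}.
\]
A list of items is \emph{valid} if their first cells are distinct and their second cells are distinct. The vertex $(i,q,s,s')$ meets only edges of the classes $(i-1,s)$ and $(i,s')$. So if the list of every class is valid, each vertex has at most one edge to each neighboring layer.

\paragraph{Rings.}
A \emph{ring} is a sequence $y=(y_i)_{i\in\mathbb Z_\ell}$ of labels $y_i=(q_i,z_i)$. It contributes the item $y^j=(y_i,y_{i+1})$ to each class $j=(i,s)$. Its edge of class $(i-1,s)$ ends where its edge of class $(i,s\oplus z_i)$ begins. Hence the ring forms two $\ell$-cycles if its \emph{sign} $\chi=(-1)^{z_0+\dots+z_{\ell-1}}$ is $1$, and one $2\ell$-cycle otherwise.

For $0\le r\le R$, let $\Dc_r$ be uniform over the following configurations. There are $R$ rings, the first $r$ of sign $-1$ and the rest of sign $1$. Each class also has $m-1$ \emph{noise} items. The full list of every class is valid.

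A cycle of noise edges must wind around the layers some number $k\ge1$ of times. There are at most $(2m)^{k\ell}$ candidate sequences of noise items. Reveal the rings and all second cells, and then the first cells one at a time. This shows that a candidate closes up with probability at most $(3R-m)^{-k\ell}$. Summing over $k$, the noise contains a cycle with probability below $0.01$. Outside this event, $\Dc_0$ is a short instance and $\Dc_R$ is a long instance.

\paragraph{Reduction to one ring.}
Let $f=1$ if the algorithm answers ``short'', and $f=-1$ otherwise. The probability that $f=1$ drops by at least $0.3$ from $\Dc_0$ to $\Dc_R$. So it drops by at least $0.3/R$ from some $\Dc_{r-1}$ to $\Dc_r$. Call ring $r$ the \emph{target}. The other rings have the same law in these two distributions. Fix them, their times, and the random string of the algorithm, so that the drop is preserved.

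Each layer now has $U$ cells left, and each class has $m$ random items on these cells. List the items of class $j$ in order of arrival as $X_{j,1},\dots,X_{j,m}$. Let $\iota_j$ be the index of the target's item and $\tau_j$ its time. The indices $\iota_j$ are independent and uniform, and are independent of the sets of arrival times. We use two laws for the items.
\begin{itemize}
\item Under the \emph{null law} $\mu$, the lists are independent uniform valid lists, independent of the times and indices.
\item Under the \emph{planted law} $\nu$, we draw a uniform ring $y$ on the remaining cells, and condition $\mu$ on $X_{j,\iota_j}=y^j$ for every $j$.
\end{itemize}
The two hybrids are $\nu$ conditioned on $\chi=1$ and on $\chi=-1$. Let $\sigma$ be the relative order of the times $\tau_j$, and define $\Delta_\sigma=|\E_\nu[f\chi\mid\sigma]|$. Then
\begin{equation}\label{eq:adv}
\E\Delta_\sigma\ge\E_\nu[f\chi]\ge0.3/R>4/n.
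\end{equation}

When some noise items have been revealed, we call an item \emph{available} to class $j$ if it forms a valid list with the revealed noise items of that class.

\begin{claim}\label{cl:labels}
Under $\nu$, reveal the times, the noise items at any fixed positions, and any fixed set of the labels $y_i$. Then the hidden labels are independent. Each consists of a uniform bit and an independent uniform cell among those not used by revealed noise. If $y_i$ and $y_{i+1}$ are hidden and $j=(i,s)$, then the law of $y^j$ is at most twice the uniform law on items available to $j$.
\end{claim}
\begin{proof}
Every permitted choice of the hidden labels leaves the same number of ways to choose the hidden noise. The noise uses at most $4m$ cells of each layer, and $(1-4m/U)^{-2}\le2$.
\end{proof}

\subsection{A bound linear in the space}\label{sec:linear}

\begin{lemma}\label{lem:linear}
For every $\sigma$, we have $\Delta_\sigma\le72\ell^24^\ell\delta$.
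\end{lemma}
\begin{proof}
For now, fix all times and all indices $\iota_j$. Let $s_j$ be the first target time after $\tau_j$, or $1$ if there is none. Give player $j$ the items of class $j$ that arrive in the window $[\tau_j,s_j)$. Make all other items public, and call them $Z$. In each pass the players speak in the order of their windows, and player $j$ writes the state of the algorithm at the end of its window. Given $Z$, this is a blackboard protocol. Its transcript $\Pi$ determines $f$. Put
\[
J_j=\I_\mu(X_{j,\iota_j};\Pi\mid Z).
\]
We first show that
\begin{equation}\label{eq:local}
|\E_\nu[f\chi]|\le18\cdot4^\ell\sum_jJ_j.
\end{equation}

\paragraph{Likelihood ratios.}
Let $\Pi_{\le k}$ denote the first $k$ messages. For an item $x$ available to $j$, define
\[
g_j^k(x)=\frac{\mu(X_{j,\iota_j}=x\mid Z,\Pi_{\le k})}{\mu(X_{j,\iota_j}=x\mid Z)}.
\]
Under $\mu$, given $Z$, the players' inputs are independent, and they remain so given $\Pi_{\le k}$. Hence $g_j^k(x)$ is a martingale in $k$ that starts at $1$ and changes only when $j$ speaks. By Bayes' rule,
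\begin{equation}\label{eq:density}
\nu(\Pi_{\le k}\mid Z,y)=\mu(\Pi_{\le k}\mid Z)\prod_jg_j^k(y^j).
\end{equation}
Define a law $\lambda$ as follows. Draw $(Z,y)$ from $\nu$, and then draw $\Pi$ from $\mu(\cdot\mid Z)$, independently of $y$. By~\eqref{eq:density}, the product $\prod_jg_j^k(y^j)$ is the density of $\nu$ with respect to $\lambda$ after $k$ messages.

Let $\psi(t)=t\log t-t+1$. This function is convex and nonnegative, and
\begin{equation}\label{eq:psi}
\psi(t)\ge(t-1)^2/3\quad(0\le t\le2),\qquad\psi(t)\ge t/6\quad(t\ge2).
\end{equation}
The information $J_j$ is the mean of $\psi$ at the final value of $g_j^k(x)$, where $(Z,\Pi)\sim\mu$ and $x$ is an independent uniform available item. Stopping the martingale can only lower this mean.

Let $G_j$ be the first value of $g_j^k(y^j)$ that exceeds $2$, or its final value if there is none. Bayes' rule and~\eqref{eq:params} give
\[
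\frac{\nu(Z)}{\mu(Z)}=\E_y\prod_j4U^2\mu(X_{j,\iota_j}=y^j\mid Z)\le(1-m/U)^{-2N}\le2,
\]
where $y$ is a uniform ring. By Claim~\ref{cl:labels}, replacing $x$ by $y^j$ costs another factor of at most $2$. Therefore
\begin{equation}\label{eq:G}
\E_\lambda\psi(G_j)\le4J_j.
\end{equation}

\paragraph{Some ratio exceeds two.}
Let $\mathcal B$ be the event that $G_j>2$ for some $j$. At the first message after which a ratio exceeds $2$, the other $N-1$ ratios are at most $2$. Applying~\eqref{eq:density} at that message, and then~\eqref{eq:psi} and~\eqref{eq:G}, we get
\[
\nu(\mathcal B)\le2^{N-1}\sum_j\E_\lambda\bigl[G_j\one(G_j>2)\bigr]\le12\cdot2^N\sum_jJ_j.
\]

\paragraph{No ratio exceeds two.}
Put $u_j=G_j\one(G_j\le2)-1$. Then $|u_j|\le1$, and $u_j^2\le3\psi(G_j)$ by~\eqref{eq:psi}. We have
\[
\E_\nu[f\chi\one_{\overline{\mathcal B}}]=\E_\lambda\Bigl[f\chi\prod_j(1+u_j)\Bigr]=\sum_A\E_\lambda\Bigl[f\chi\prod_{j\in A}u_j\Bigr],
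\]
where $A$ ranges over sets of classes. If $|A|\le1$, some layer $i$ is touched by no class in $A$. Under $\lambda$, the bit $z_i$ is uniform and independent of $Z$, $\Pi$ and the other labels, so the term vanishes. If $A$ contains distinct classes $j$ and $j'$, the term has absolute value at most
\[
\tfrac12\E_\lambda[u_j^2+u_{j'}^2]\le6(J_j+J_{j'}).
\]
There are $2^N=4^\ell$ terms. Together with the bound on $\nu(\mathcal B)$, this proves~\eqref{eq:local}.

\paragraph{Averaging over positions.}
Fix $\sigma$ and $j$. Fix all times and all indices except $\iota_j$, in such a way that the other targets are ordered as in $\sigma$. For every $\iota_j$ that completes the order $\sigma$, the endpoint $s_j$ is the same.

Let $M$ consist of the $p$ states of the algorithm just before time $s_j$. Let $Y$ consist of all items of other classes and the items of class $j$ that arrive from time $s_j$ on. Neither $M$ nor $Y$ depends on $\iota_j$. The pair $(X_{j,<\iota_j},Y)$ consists of $Z$ and the other players' inputs. Those inputs are independent of $X_{j,\iota_j}$ given $Z$, and together with $Z$ and $M$ they determine $\Pi$. Thus
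\[
J_j\le\I_\mu(X_{j,\iota_j};M\mid X_{j,<\iota_j},Y).
\]
By the chain rule, the right side sums over $\iota_j$ to at most the entropy of $M$, which is at most $pS$. The index $\iota_j$ is uniform on $[m]$, and the other targets have the required order with probability $1/(N-1)!$. Hence $\E[J_j\one_\sigma]\le\delta/(N-1)!$, that is, $\E[J_j\mid\sigma]\le N\delta$. Averaging~\eqref{eq:local} given $\sigma$ completes the proof.
\end{proof}

\subsection{A bound exponential in the number of blocks}\label{sec:product}

The main result of this section is the following.

\begin{lemma}\label{lem:blocks}
For every $\sigma$, we have $\Delta_\sigma\le2\beta^{\kappa(\sigma)}$, where $\beta=24\ell\delta^{1/6}$.
\end{lemma}

We may assume $\beta\le1$. Divide $(0,1)$ into $K=\lceil\delta^{-1/3}\rceil$ equal windows. Condition on $\sigma$ and on the window of each $\tau_j$. Call a block \emph{clean} if each of its target items is the only target item in its window. The times of those items are then independent and uniform in their windows. The \emph{interior} layers of a block $B=\{a,\dots,b-1\}$ are $a+1,\dots,b-1$. Let $\chi_B$ be the product of $(-1)^{z_i}$ over these layers.

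\paragraph{The game.}
Each class $j$ of a clean block has a player. Its input $X_j$ is the list of the $m_j$ items of class $j$ in the window of $\tau_j$. We keep hidden these lists, the position of the target item in each of them, and the interior labels of the clean blocks. We reveal everything else, including the set of times of each class, and call it $Z$.

Let $P_j$ be the uniform law on valid lists of $m_j$ items available to $j$. Let $P_j^x$ be the law obtained by choosing a uniform position and conditioning $P_j$ on having $x$ there. Given $Z$, the hidden labels are as in Claim~\ref{cl:labels}. Given the labels, the inputs are independent with $X_j\sim P_j^{y^j}$. In particular, different clean blocks are independent given $Z$.

In each pass the players speak in the order of their windows, each writing the state of the algorithm at the end of its window. The output $f$ is determined by $Z$ and the transcript $\Pi$. Fix $Z$, and let $v_B$ be the maximum of $\E|\E[\chi_B\mid\Pi]|$ over all blackboard protocols for the players of $B$ alone, with this speaking order and $S$-bit messages.

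\begin{lemma}[Product lemma]\label{lem:xor}
We have $|\E_\nu[f\chi\mid Z]|\le\prod_Bv_B$, where $B$ ranges over the clean blocks.
\end{lemma}
\begin{proof}
The inputs consistent with a prefix of the transcript form a product $\prod_B\Rc_B$, so the blocks stay independent. Let $V_B$ be the largest expected final value of $|\E[\chi_B\mid\Pi]|$ that the players of $B$ could achieve alone with their remaining messages, starting from inputs conditioned on $\Rc_B$.

A message from $B$ leaves $V_{B'}$ unchanged for $B'\ne B$. Given the prefix, that message is a function of the speaker's input, so it is one of the moves allowed in the definition of $V_B$. It therefore cannot increase $V_B$ in expectation. Thus $\prod_BV_B$ is a supermartingale. It starts at $\prod_Bv_B$ and ends at $\prod_B|\E[\chi_B\mid\Pi]|=|\E[\chi\mid\Pi]|$.
\end{proof}

\begin{lemma}[One block]\label{lem:chase}
For a clean block $B$, we have $v_B\le4\sum_j\eta_j$, where the sum is over the classes of $B$ and
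\[
\eta_j=\sqrt{\frac{pS}{2m_j}}+\frac{2m_j}{U-m}.
\]
\end{lemma}
\begin{proof}
Write $B=\{a,\dots,b-1\}$, and choose $c$ so that neither $(a,\dots,c-1)$ nor $(b-1,\dots,c)$ is followable. Fix a protocol for $B$ and number its messages.

\paragraph{Activation.}
Let $k_a$ be the first message from step $a$. For $a<i<c$, let $k_i$ be the first message from step $i$ after $k_{i-1}$, or $\infty$ if there is none. Define $k_{b-1},\dots,k_c$ in the same way from the other end. Messages are ordered by pass and then by target time, so $k_{c-1}=k_c=\infty$.

We compare $\nu$ with a modified process $\nu'$. The labels have the same law, but each player starts with an independent input drawn from $P_j$. Just before message $k_i$, step $i$ is \emph{activated}: each of its two players redraws its input from $P_j^{y^j}$, conditioned on being consistent with the transcript so far. If that condition has probability zero, the player keeps its input.

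Steps $c-1$ and $c$ are never activated. So under $\nu'$ the bit $z_c$ is uniform and independent of the transcript and the other labels, and $\chi_B$ has no bias. It suffices to show that the laws of $(y,\Pi)$ under $\nu$ and $\nu'$ have total variation distance at most $2\sum_j\eta_j$.

\paragraph{Comparing the processes.}
For a class $j$ of step $i$, let $\Rc_j$ be the set of its inputs consistent with the messages before $k_i$. If $k_i=\infty$, use the whole transcript. Put
\[
h_j(x)=P_j^x(\Rc_j)/P_j(\Rc_j),\qquad H_j=h_j(y^j).
\]
Given $y$, the probability of a transcript is a product of one factor per player. Let $\Rc_j^*$ be the set of inputs consistent with the whole transcript. The factor of player $j$ is $P_j^{y^j}(\Rc_j^*)$ under $\nu$. Under $\nu'$ it is $P_j^{y^j}(\Rc_j^*)/H_j$, provided $H_j>0$. Hence, wherever $\nu'$ is positive,
\[
\nu(y,\Pi)\ge\nu'(y,\Pi)\prod_j\min\{1,H_j\}\ge\nu'(y,\Pi)\Bigl(1-\sum_j(1-H_j)_+\Bigr).
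\]
The distance is therefore at most $\sum_j\E_{\nu'}(1-H_j)_+$.

\paragraph{Bounding one term.}
By symmetry, let $j$ belong to a step $i$ with $a\le i<c$. If $i=a$, then $j$ has not spoken before $k_a$, and $H_j=1$.

Suppose $i>a$. Step $i$ is silent from message $k_{i-1}$ until message $k_i$. So $h_j$ is determined by the messages $\Pi'$ that precede $k_{i-1}$. While these are written, none of the steps $i-1,i,i+1$ has been activated. Thus $y^j$ is independent of $\Pi'$. By Claim~\ref{cl:labels},
\[
\E_{\nu'}(1-H_j)_+\le2\,\E_{\Pi'}\E_x(1-h_j(x))_+,
\]
where $x$ is a uniform available item. The inner expectation is the total variation distance between the law of $x$ and the law, given $\Pi'$, of a uniformly chosen entry of the initial input $X_j$.

That input is independent of all other randomness in $\nu'$. Given the other randomness, $\Pi'$ is determined by at most $p$ messages of player $j$. Hence $\I(X_j;\Pi')\le pS$. Apply the chain rule and Pinsker's inequality to the entries of $X_j$. On average over the entry, revealing $\Pi'$ moves its law given the earlier entries by at most $\sqrt{pS/(2m_j)}$. Without $\Pi'$, that law is within $2m_j/(U-m)$ of the law of $x$, because the earlier entries exclude fewer than $m_j$ cells on each side. By convexity, $\E_{\nu'}(1-H_j)_+\le2\eta_j$.
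\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:blocks}]
Given $\sigma$ and the windows of the targets, the variables $m_j-1$ are independent with law $\mathrm{Bin}(m-1,1/K)$. So $\E[1/m_j]\le K/m$ and $\E m_j\le1+m/K$. Since $U-m\ge2m$,
\[
\E\eta_j\le\sqrt{K\delta/2}+1/m+1/K\le3\delta^{1/3}.
\]
A block has at most $2\ell$ classes, so the bound of Lemma~\ref{lem:chase} has mean at most $24\ell\delta^{1/3}\le\beta$. These bounds are independent across blocks. By Lemma~\ref{lem:xor}, the advantage given $\sigma$ and the windows is at most $\beta$ raised to the number of clean blocks.

Let $\xi$ be $N$ minus the number of windows containing a target item. At most $2\xi$ target items share their window with another, so at least $\kappa-2\xi$ blocks are clean. The variable $\xi$ depends only on the sorted target times, so it is independent of $\sigma$. It is stochastically dominated by $\mathrm{Bin}(N,N/K)$. As $K\beta^2\ge576\ell^2$,
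\[
\Delta_\sigma\le\beta^\kappa\,\E\beta^{-2\xi}\le\beta^\kappa\exp\bigl(N^2/(K\beta^2)\bigr)\le2\beta^\kappa.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gc}}

By~\eqref{eq:params}, Lemmas~\ref{lem:linear} and~\ref{lem:blocks} give $\Delta_\sigma\le\ell^74^\ell\rho$ and $\Delta_\sigma\le2(\ell^7\rho^{1/7})^{\kappa}$. By~\eqref{eq:adv}, $\E\Delta_\sigma>4/n$. Apply Lemma~\ref{lem:balance} with $d=7$. \qed

\subsection{Proof of Theorem~\ref{thm:sc}}

Fix the coins of the protocol. Let $S$ be the message length plus one, so that the last player's message and bit form an $S$-bit string $M$. Empty messages clearly do not suffice, so it is enough to bound $S$. We may again assume $n\ge\ell^4$ and $S\le n$.

For a cycle $\Gamma$, let $b(\Gamma)$ be the expectation of $(-1)^{\text{parity of }\Gamma}$ given $M$ and the board. Success requires $\E\max_\Gamma|b(\Gamma)|\ge1/3$, and hence $\E\sum_\Gamma b(\Gamma)^2\ge1/9$. Now let $\Gamma$ be one fixed cycle of the graph before its vertices are renamed. Its edges are the steps, with one time each. Let $\sigma$ be their order, and redefine $\Delta_\sigma=\E[b(\Gamma)^2\mid\sigma]$. By symmetry,
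\begin{equation}\label{eq:scadv}
\E\Delta_\sigma\ge\ell/(9n).
\end{equation}

We use the following consequence of hypercontractivity~\cite{KKL88,GKKRW07}. If $x$ is uniform on a subset of a Boolean cube of density at least $2^{-h}$, and $1\le k\le h$, then $\sum_{|T|=k}(\E(-1)^{\sum_{t\in T}x_t})^2\le(4h/k)^k$. For an $S$-bit function $M'$ of a uniform $x$, the fiber containing $x$ has density below $2^{-S-t}$ with probability at most $2^{-t}$. Averaging gives an absolute constant $C_0$ with
\begin{equation}\label{eq:level}
\sum_{|T|=k}\E\Bigl[\E\bigl[(-1)^{\sum_{t\in T}x_t}\mid M'\bigr]^2\Bigr]\le C_0S^k\qquad(k=1,2).
\end{equation}

Call an edge of $\Gamma$ a \emph{seed} if it arrives before both of its neighbors. Each block contains a descent followed later by an ascent, so there are at least $\kappa$ seeds. Let $t_1<\dots<t_\ell$ be the times of $\Gamma$, and put $t_0=0$. These are independent of $\sigma$. If the edge of rank $k$ is a seed, then $k\le\ell-2$, and we put
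\[
W_k=(t_{k-1},t_{k+1}),\qquad\pi_k=(t_{k+1}-t_{k-1})(1-t_{k+1})^2.
\]

\begin{lemma}\label{lem:seeds}
Let $A$ be a set of ranks of seeds of $\sigma$, no two of them consecutive. Then
\[
\Delta_\sigma\le\E\prod_{k\in A}\min\{1,4C_0\rho/\pi_k\}.
\]
\end{lemma}
\begin{proof}
Condition on $\sigma$ and on the endpoints of the windows $W_k$, $k\in A$. Then drop from $A$ the ranks for which the minimum equals $1$. The windows are disjoint, and each contains exactly one edge of $\Gamma$.

Let $b_k$ be the bias of the bit of seed $k$, given the board and the messages entering and leaving $W_k$. Reveal the board, these messages, and all bits outside the windows. This determines $M$ and leaves the bits of different windows independent. By Jensen's inequality, $\E b(\Gamma)^2\le\E\prod_kb_k^2$.

Let $N_k$ count the edges that arrive in $W_k$ and are still isolated at its end. Seed $k$ is one of them. Condition on all the counts, on the board up to the end of $W_k$, on the positions of the earlier seeds in $A$, and on all bits before $W_k$. This fixes $b_{k'}$ for $k'<k$.

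Under this conditioning, seed $k$ is uniform among the $N_k$ isolated edges. To see this, exchange it with another of them by swapping the names of their endpoints and their times. This map preserves the measure and everything we have conditioned on. The bits in $W_k$ are still uniform, so~\eqref{eq:level} bounds the conditional mean of $b_k^2$ by $C_0S/N_k$. Working back from the last window, we get $\E\prod_kb_k^2\le\E\prod_k(C_0S/N_k)$.

The other cycles contain $n'-1$ disjoint triples of consecutive edges, for some $n'\ge n/4$. Let $B_k$ count the triples whose middle edge arrives in $W_k$ and whose outer edges arrive after $W_k$. Then $N_k\ge1+B_k$, and the $B_k$ are multinomial with $n'-1$ trials and probabilities $\pi_k$. Comparing with the multinomial law for $n'-1+|A|$ trials gives $\E\prod_k(1+B_k)^{-1}\le\prod_k(n'\pi_k)^{-1}$.
\end{proof}

\begin{lemma}\label{lem:three}
There is an absolute constant $d$ such that:
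\begin{enumerate}
\item $\Delta_\sigma\le8C_0\ell\rho$ for every $\sigma$;
\item $\Delta_\sigma\le(\ell^d\rho^{1/8})^{\kappa(\sigma)}$ for every $\sigma$;
\item $\Delta_\sigma\le\ell^d\rho^{13/12}$ if $\sigma$ has at least two seeds.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take $A=\{1\}$. The time $t_2$ has density $\ell(\ell-1)t(1-t)^{\ell-2}$, so $\E\pi_1^{-1}=\ell(\ell-1)/(\ell-3)\le2\ell$.

(2) Keep the seeds of even rank or those of odd rank, so that $|A|\ge\kappa/2$. Let $D_k=t_{k+1}-t_k$. Then $\pi_k\ge D_kD_{k+1}^2$, and different $k\in A$ involve different gaps. The gaps have the uniform Dirichlet law. Its moment formula, with $\int_0^\infty t^{-1/4}e^{-t}dt\cdot\int_0^\infty t^{-1/2}e^{-t}dt<2.2$, gives
\begin{equation}\label{eq:dirichlet}
\E\prod_{k\in A}\pi_k^{-1/4}\le\bigl(2.2\,(\ell+1)^{3/4}\bigr)^{|A|}\le\ell^{|A|}.
\end{equation}
Using $\min\{1,x\}\le x^{1/4}$, we get $\Delta_\sigma\le(\ell(4C_0\rho)^{1/4})^{|A|}$. Together with $\Delta_\sigma\le1$, this gives the claim.

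(3) Suppose first that some seed has rank $k\ge3$, and take $A=\{1,k\}$. The density of $t_2$ gives $\E\pi_1^{-3/2}\le2\ell^2$. By H\"older's inequality and~\eqref{eq:dirichlet},
\[
\Delta_\sigma\le(4C_0\rho)^{13/12}\,(\E\pi_1^{-3/2})^{2/3}(\E\pi_k^{-1/4})^{1/3}\le\ell^{O(1)}\rho^{13/12}.
\]
Otherwise the seeds have ranks $1$ and $2$. Repeat the proof of Lemma~\ref{lem:seeds} with the single window $(0,t_3)$. The two seeds form a uniform pair among its isolated edges. There are at least $2+B$ such edges, where $B\sim\mathrm{Bin}(n'-1,\pi)$ and $\pi=t_3(1-t_3)^2$. By~\eqref{eq:level} with $k=2$,
\[
\Delta_\sigma\le\E\frac{2C_0S^2}{(B+1)(B+2)}\le32C_0\rho^2\,\E\pi^{-2}.
\]
The density of $t_3$ is at most $\ell^3t^2(1-t)^{\ell-3}$, so $\E\pi^{-2}\le\ell^3$.
\end{proof}

The first assertion of Theorem~\ref{thm:sc} follows from~\eqref{eq:scadv}, parts (1) and (2), and Lemma~\ref{lem:balance}.

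For the second, let $n\ge(C\ell)^\ell$. We may assume $S\le\ell!$, so that $\rho\le C^{-\ell}$. Exactly $\ell2^{\ell-2}$ orders have one seed: after the first edge, each edge except the last extends the current path at one of its two ends. Therefore
\[
\E\Delta_\sigma\le8C_0\ell\rho\,\frac{2^{\ell-2}}{(\ell-1)!}+\ell^d\rho^{13/12}\Pr[\kappa\le8]+\sum_{k\ge9}(\ell^d\rho^{1/8})^k\Pr[\kappa\le k].
\]
Lemma~\ref{lem:tail} with $x=\ell$ gives $\Pr[\kappa\le k]\le\ell^{-\ell}e^{16\ell(k+1)}$. For large $C$, the last two terms thus total at most $\rho^{13/12}\ell^{-\ell}e^{O(\ell)}\le\rho\ell^{-\ell}$. Comparing with~\eqref{eq:scadv} gives $S=\Omega((\ell-1)!/2^\ell)$. \qed

\subsection{Proof of Theorem~\ref{thm:apps}}

The function $(x-1)/\log x$ is increasing, so $p(\theta-1)\le\ell\log\theta/\log(\ell/p)$. Theorem~\ref{thm:gc} therefore gives, for \GC{},
\begin{equation}\label{eq:simple}
S\ge\ell^{-C}\min\{n,(\ell/p)^\ell\}^{1-C/\log(\ell/p)}.
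\end{equation}

(1) If $\eps<1/(p\log n)$, increase it to that value, which only makes the task easier. Choose an odd $\ell$ between $1/(100\eps)$ and $1/(80\eps)$. Then $\ell\le p\log n$. If we increased $\eps$, then also $(\ell/p)^\ell\ge n$. The claimed bound is trivial if $n<16\ell$, so assume $n\ge16\ell$.

Passing from the short case to the long case, the cycles contribute $R$ fewer components, $R$ more matching edges and $R$ more independent vertices. Compared with isolated vertices, the paths change each quantity by at most $R/10$, always in the same direction. So the two cases are separated by $0.9R$, while $\eps n\le0.4R$. An estimator for any of the three quantities thus solves $\GC(n,\ell)$. For small $\eps_0$, the claim follows from~\eqref{eq:simple}.

For spanning trees, give all edges weight $1$ and join a new vertex to every old vertex with weight $2$. The random string supplies random positions for the new edges. The minimum weight is $n$ plus the number of components.

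(2) Take $\ell=\min\{k,\lceil\log n\rceil\}$. In the short case at least $n/16$ vertices lie on $\ell$-cycles. A walk thus traces an $\ell$-cycle in its first $\ell$ steps with probability at least $2^{-\ell}/8$, and one of the walks does so with probability at least $1-e^{-3}$. In the long case no walk does. A generator therefore solves $\GC(n,\ell)$, and~\eqref{eq:simple} applies. \qed

\section{Algorithms}

We now show that the lower bounds are tight. The first algorithm combines the sampling protocol of~\cite{CKKP22} with the stitching algorithm of~\cite{AN21}. The second adds passes to the reweighting estimators of~\cite{PS18,CKKP22}.

\subsection{Growing paths from samples}

\begin{theorem}\label{thm:alg}
For $\ell\ge100p$, the problem $\GC(n,\ell)$ has a $p$-pass random order algorithm using $O(\ell\,\theta^\ell e^{-p(\theta-1)/8}\log n)$ bits. The same bound with $p=1$ holds for $\SC(n,\ell)$. If $n\ge\ell^\ell$, then $\SC(n,\ell)$ has a protocol with messages of $O((\ell-1)!/2^\ell)$ bits.
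\end{theorem}
\begin{proof}
Sample each vertex with probability $q$, and give up if more than $10qn$ are sampled. Maintain disjoint paths, initially the sampled vertices. Whenever a new edge touches a stored path, use it to extend that path, join two paths, or close a cycle. Degrees are at most two, so it is enough to store the endpoints, end edges and length of each path. Answer ``short'' if an $\ell$-cycle closes, and ``long'' otherwise. For \SC{}, also store the parity of each path.

Let $t\ge1$ be an integer, and put $k=\lceil\ell/(pt)\rceil$. Cut an $\ell$-cycle into $k$ arcs, each made of at most $p$ runs of at most $t$ edges. Suppose that the first vertex of each arc is sampled and that each run arrives in order. Then after pass $r$ the first $r$ runs of each arc are stored, so the cycle is found. Since $(h!)^{1/h}$ increases with $h$, this has probability at least $q^k(t!)^{-\ell/t}$. These events are independent for different cycles, and there are at least $n/(16\ell)$ cycles. Choose
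\[
q=\min\bigl\{1,\ (48\ell\,(t!)^{\ell/t}/n)^{1/k}\bigr\}.
\]
If $q=1$, every cycle is found. Otherwise the failure probability is at most $e^{-3}+1/10$. The space is $O(qn\log n)$. It remains to choose $t$, for which we use $(t!)^{1/t}\le(t+1)/2$.
\begin{itemize}
\item If $\theta=\ell/p$, take $t=\lceil\theta\rceil$. Then $k=1$ and $qn\le48\ell(3\theta/4)^\ell$.
\item If $\theta=n^{1/\ell}\ge2$, take $t=\lfloor\theta\rfloor$. Then $\ell/k\ge p(\theta-1)/2$ and $q\le48\ell(3/4)^{\ell/k}$.
\item If $\theta=n^{1/\ell}<2$, take $t=1$. Then $\ell/k\ge p/2$ and $q\le48\ell\,\theta^{-p/2}$.
\end{itemize}
In each case $qn\le48\ell\,\theta^\ell e^{-p(\theta-1)/8}$.

For the last assertion, put $h=\lceil24(\ell-1)!/2^\ell\rceil$. Grow a separate path from each of the first $10h$ edges. The board determines these paths, so each costs only its parity bit. Consider the event that a given cycle has exactly one seed and that this seed arrives before time $h/n$. As $h\ell\le n$, its probability is at least
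\[
\frac{2^{\ell-2}}{(\ell-1)!}\cdot\frac{h\ell}{2n}\ge\frac{3\ell}{n}.
\]
So it holds for some cycle with probability at least $1-e^{-3}$. With probability at least $9/10$, at most $10h$ edges arrive before time $h/n$. When both events hold, one of the paths grows into a whole cycle.
\end{proof}

\subsection{Component counting with several passes}

For one pass, the upper bound $(1/\eps)^{O(1/\eps)}\polylog n$ is proved in~\cite{CKKP22}. The remaining cases are covered by the following theorem.

\begin{theorem}\label{thm:count}
For $2\le p\le1/(2\eps)$, the number of components of any simple graph can be estimated to within $\eps n$, with $p$ passes over a random order, in $(1/(\eps p))^{O(1/\eps)}\log n$ bits.
\end{theorem}
\begin{proof}
Let $k=\lceil2/\eps\rceil$ and $t=\lceil k/(p-1)\rceil\le7/(\eps p)$. From a vertex $v$, grow a set $D$, initially $\{v\}$. During the first $p-1$ passes, whenever an edge has exactly one endpoint in $D$, add the other endpoint. Give up if $|D|>k$. In the last pass, store the edges inside $D$, and give up if an edge leaves $D$.

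If we have not given up, we know the component of $v$ exactly. We can then compute the probability $q_v$ of collecting it, by enumerating its edge orders in $\poly(k)$ space. Set $Y_v=1/(|D|q_v)$ in this case, and $Y_v=0$ otherwise.

The mean of $Y_v$ is the reciprocal of the size of the component if that size is at most $k$, and is zero otherwise. So $\sum_v\E Y_v$ is within $n/k\le\eps n/2$ of the number of components. For a component of size at most $k$, list the edges of a spanning tree in breadth-first order from $v$, and cut the list into at most $p-1$ runs of at most $t$ edges. The component is collected if every run arrives in order. Hence $q_v\ge t^{-k}$ and $\E Y_v^2\le t^k$.

Average $Y_v$ over $r=\lceil24t^k/\eps^2\rceil$ independent uniform vertices. Variables from different components are independent. Two sampled vertices lie in the same component of size at most $k$ with probability at most $k/n$. The variance of the average is therefore at most $t^k(1/r+k/n)$. If $n\ge24kt^k/\eps^2$, this is at most $\eps^2/12$, and Chebyshev's inequality shows that $n$ times the average is a correct estimate with probability $2/3$. For smaller $n$, count the components exactly in $O(n\log n)$ bits. In both cases the space is $t^k\poly(k)\log n$.
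\end{proof}

\end{document}
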